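\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{color}
\usepackage[margin=1.0in]{geometry}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\defn#1{\emph{\color{blue} #1}}
\def\Vn{\mathscr{V}}
\def\Zn{\mathscr{Z}}
\def\V{\mathcal{V}}
\def\Z{\mathcal{Z}}
\def\bA{\mathbf{A}}
\def\bB{\mathbf{B}}
\def\ZZ{\mathbb{Z}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Quadratic subset partition graphs]{A short construction of quadratic subset partition graphs with dimension reduction, strong adjacency, and endpoint count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit subset partition graphs on $n$ symbols that have the dimension reduction, strong adjacency, and endpoint count properties and whose diameter is in $\Omega(n^2)$. This is a short, self-contained proof of the $\Omega(n^2/\log n)$ bound of Bogart and Kim, and it removes the logarithmic factor.
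\end{abstract}

\maketitle

\section{Introduction}

The diameter of a polytope limits how quickly the simplex algorithm can cross it, whatever the pivot rule. Hirsch conjectured that a $d$-polytope with $n$ facets has diameter at most $n-d$. Santos found a counterexample in~\cite{Santos:Counterexample}, but all known examples have diameter linear in $n$, while the general upper bounds of Kalai and Kleitman~\cite{KalaiKleitman} and Todd~\cite{Todd} are only quasi-polynomial. Combinatorial abstractions of polytope graphs, going back to Adler and Dantzig~\cite{AdlerDantzig}, are a way to test which properties of polytopes could narrow this gap.

In~\cite{EHRR}, Eisenbrand, H\"ahnle, Razborov, and Rothvo\ss{} retained a single property, now called dimension reduction, which reflects the connectivity of the graph of each face. They showed that the resulting connected layer families can have diameter in $\Omega(n^2/\log n)$. Kim's subset partition graphs~\cite{Kim} allow further properties to be imposed, notably strong adjacency and endpoint count. In~\cite{Haehnle}, H\"ahnle showed that these two permit exponential diameter and asked how they interact with dimension reduction.

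The main theorem of Bogart and Kim in~\cite{BogartKim} is that diameter $\Omega(n^2/\log n)$ is possible with all three properties at once. Their proof starts from the family of~\cite{EHRR}, merges layers, doubles every symbol, links consecutive layers by randomly chosen interpolation sets, and deletes the sets that conflict with these. Most of the work goes into showing that dimension reduction survives the deletions.

This paper gives a much shorter proof, based on two observations. The first is that interpolation is unnecessary. After doubling, we take two new symbols $u$ and $v$ and use each set twice: with $u$ in its own layer and with $v$ in the next one. This works for every connected layer family, and nothing has to be deleted. Together with the bound of~\cite{EHRR}, it already proves the theorem of Bogart and Kim. The second observation is that the disjoint covering designs of~\cite{EHRR}, obtained there from the Lov\'asz Local Lemma, can be built by a short induction that loses no logarithm. Thus we need no outside result, and Theorem~\ref{theorem:main} gives diameter in $\Omega(n^2)$. To our knowledge, this bound is new even for connected layer families. A conjecture of H\"ahnle (see Section~3 of~\cite{Santos:Progress}) would imply that its order is best possible.

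Several ingredients come from earlier work. The stacking of meshes in Section~\ref{subsection:meshes} is that of~\cite{EHRR}. Doubling is taken from~\cite{Haehnle} and~\cite{BogartKim}, and adjoining $u$ or $v$ is the usual suspension of a simplicial complex. Coloring a set by a modular sum is a standard device; see~\cite{FranklRodl},~\cite{GrahamSloane}, and~\cite{RivestShamir}. The idea of removing a logarithm by repairing failures recursively on the rest of the ground set comes from Pikhurko's construction of Tur\'an systems in~\cite{Pikhurko} (see~\cite{GKPW} for a recent improvement). That construction gives one small covering, whereas we need many disjoint ones.

Section~\ref{section:definitions} recalls the definitions. In Section~\ref{section:quadratic}, we build a connected layer family of quadratic diameter. In Section~\ref{section:modifying}, we add strong adjacency and endpoint count to an arbitrary connected layer family and deduce Theorem~\ref{theorem:main}.

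\section{Definitions}\label{section:definitions}

We follow the terminology of~\cite{BogartKim} and~\cite{Kim}, and write $[n]=\{1,\dots,n\}$.

\begin{definition}
A \defn{subset partition graph} of dimension $d$ on $n$ symbols is a connected graph whose vertices are nonempty, pairwise disjoint collections of $d$-subsets of a fixed $n$-set of \defn{symbols}. If the graph is a path, it is called a \defn{layer family} and its vertices are called \defn{layers}.
\end{definition}

A set $F$ of symbols is \defn{active} on a vertex if some $d$-set of that vertex contains $F$. Two $d$-sets of the graph are \defn{neighbors} if they share exactly $d-1$ symbols. The properties in question are these:
\begin{itemize}
\item \textbf{dimension reduction:} For each $F$ with $|F|<d$, the vertices on which $F$ is active induce a connected (or empty) subgraph.
\item \textbf{adjacency:} Neighbors always lie in the same vertex or in adjacent vertices.
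\item \textbf{strong adjacency:} Adjacency holds, and any two adjacent vertices contain a pair of neighbors, one in each.
\item \textbf{endpoint count:} No $(d-1)$-set lies in more than two $d$-sets of the graph.
\end{itemize}

A layer family with dimension reduction is a \defn{connected layer family}. A set of $d$ or more symbols is active on at most one layer, because the layers are disjoint. Hence dimension reduction for a layer family says that \emph{every} set of symbols is active on an interval of layers, possibly empty.

\section{Constructing a Quadratic Connected Layer Family}\label{section:quadratic}

The construction has two steps. We first color sets so that every small set can be given any color by adding one element. We then sort the $d$-sets into sections, and use the colors to split each section into layers.

\subsection{Obtaining covering}

An \defn{extension} of $C\subseteq X$ is a set $C\cup\{x\}$ with $x\in X\setminus C$. Coloring subsets of $\ZZ_\ell$ by their sums almost achieves the first step: the extensions of an $r$-set miss only $r$ colors. We recover these colors by induction, using spare elements.

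\begin{lemma}\label{lemma:coloring}
Let $\ell\geq1$ and $d\geq0$ be integers, and let $X$ be a finite set with $|X|\geq 2\ell+4d$. The subsets of $X$ can be colored with $\ell$ colors so that every $C\subseteq X$ with $|C|<d$ has an extension of each color.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $\ell$ and $X$ at once. There is nothing to prove for $d=0$, so let $d\geq1$. Write $X$ as the disjoint union of $G=\ZZ_\ell\times\ZZ_2$ and a set $Y$ with $|Y|\geq4d$. For each $r\in[d]$ we have $|Y|\geq 2(2r)+4(d-r)$. So by induction there is a coloring $c_r$ of the subsets of $Y$, with the $2r$ colors $[r]\times\ZZ_2$, in which every set of size less than $d-r$ has an extension in $Y$ of each color.

Fix a linear order on $G$. For $E\subseteq X$, list the elements of $E\cap G$ in order as $(z_1,e_1),\dots,(z_r,e_r)$, and let $(s(E),p(E))\in\ZZ_\ell\times\ZZ_2$ be their sum. Give $E$ the color
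\begin{equation}\label{equation:color}
c(E)=\begin{cases}
s(E)+z_i & \text{if $r\in[d]$ and $c_r(E\cap Y)=(i,p(E))$ for some $i\in[r]$,}\\
s(E) & \text{otherwise.}
\end{cases}
\end{equation}
Now let $|C|<d$, with $C\cap G$ listed as $(z_1,e_1),\dots,(z_r,e_r)$, and let $z\in\ZZ_\ell$. It suffices to find an extension of $C$ of color $s(C)+z$.
\begin{itemize}
\item Case 1: $z=z_i$ for some $i$.

Then $r\in[d]$ and $|C\cap Y|<d-r$, so some $y\in Y\setminus C$ satisfies $c_r((C\cap Y)\cup\{y\})=(i,p(C))$. Adding $y$ does not change $C\cap G$, so $C\cup\{y\}$ has color $s(C)+z_i$.

\item Case 2: $z\notin\{z_1,\dots,z_r\}$.

Then $C\cup\{(z,0)\}$ and $C\cup\{(z,1)\}$ are extensions of $C$. Both have $r+1$ elements in $G$ and the same intersection with $Y$, but their values of $p$ differ. So at most one of them falls under the first line of~\eqref{equation:color}, and the other has color $s(C)+z$.\qedhere
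\end{itemize}
\end{proof}

\subsection{Stacking meshes}\label{subsection:meshes}

Fix $d,\ell\geq1$ and disjoint sets $\bA$ and $\bB$, each of size $2\ell+4d$. Let $\alpha$ and $\beta$ be colorings of their subsets by $\ZZ_\ell$ as in Lemma~\ref{lemma:coloring}. For $0\leq j\leq d$ and $0\leq\gamma<\ell$, let $\V_{j\ell+\gamma}$ consist of the $d$-sets $E\subseteq\bA\cup\bB$ with
\[
|E\cap\bB|=j \quad\text{and}\quad \alpha(E\cap\bA)+\beta(E\cap\bB)\equiv\gamma \pmod{\ell}.
\]
The $\ell$ layers with a given $j$ form a section, called a mesh in~\cite{EHRR}.

\begin{theorem}\label{theorem:V}
The sequence $\Vn=(\V_0,\dots,\V_{\ell(d+1)-1})$ is a connected layer family of dimension $d$ on $4\ell+8d$ symbols.
\end{theorem}

\begin{proof}
The layers are disjoint by definition. We claim that a set $F$ with $|F|<d$ is active on $\V_{j\ell+\gamma}$ if and only if
\begin{equation}\label{equation:active}
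|F\cap\bB|\leq j\leq d-|F\cap\bA|.
\end{equation}
Necessity is clear. Conversely, if~\eqref{equation:active} holds, enlarge $F$ to a set with $d-j$ elements in $\bA$ and $j$ in $\bB$. Remove one of the added elements to get a $(d-1)$-set $C\supseteq F$. Suppose the removed element lies in $\bA$; the other case is symmetric. By Lemma~\ref{lemma:coloring}, some $x\in\bA\setminus C$ satisfies $\alpha((C\cap\bA)\cup\{x\})\equiv\gamma-\beta(C\cap\bB)$. Then $C\cup\{x\}$ contains $F$ and belongs to $\V_{j\ell+\gamma}$, which proves the claim.

Since~\eqref{equation:active} does not involve $\gamma$, the set $F$ is active on an interval of layers. Taking $F=\emptyset$ shows that no layer is empty.
\end{proof}

\section{Modifying a Connected Layer Family}\label{section:modifying}

In this section, $\Vn=(\V_0,\dots,\V_{t-1})$ may be any connected layer family of dimension $d\geq1$ on the symbol set $[n]$.

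\subsection{Doubling and suspending}

The new symbols are the elements of $[2]\times[n]$ and two further symbols $u$ and $v$. For $E\subseteq[n]$, put $D(E)=[2]\times E$. With the convention $\V_{-1}=\V_t=\emptyset$, define
\[
\Z_k=\{D(E)\cup\{u\} : E\in\V_k\}\ \cup\ \{D(E)\cup\{v\} : E\in\V_{k-1}\}
\qquad (0\leq k\leq t).
\]
These collections are nonempty and pairwise disjoint. So $\Zn=(\Z_0,\dots,\Z_t)$ is a layer family of dimension $2d+1$ on $2n+2$ symbols, and its diameter is $t$.

\subsection{Verifying the three properties}

\begin{proposition}\label{proposition:reduction}
The layer family $\Zn$ has dimension reduction.
\end{proposition}

\begin{proof}
Let $S$ be a set of new symbols, and let $F$ be the set of $i\in[n]$ such that $S$ contains $(1,i)$ or $(2,i)$. Then $S\setminus\{u,v\}\subseteq D(E)$ if and only if $F\subseteq E$. The indices of the layers of $\Vn$ on which $F$ is active form an interval $J$. The indices of the layers of $\Zn$ on which $S$ is active therefore form the set
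\[
J\cup(J+1),\qquad J,\qquad J+1,\qquad\text{or}\qquad\emptyset,
\]
according as $S\cap\{u,v\}$ is $\emptyset$, $\{u\}$, $\{v\}$, or $\{u,v\}$. Each of these is an interval.
\end{proof}

\begin{proposition}\label{proposition:adjacency}
The layer family $\Zn$ has strong adjacency and endpoint count.
\end{proposition}

\begin{proof}
If $E\neq E'$ are $d$-sets, then $|D(E)\cap D(E')|\leq2d-2$, so sets of $\Zn$ arising from $E$ and from $E'$ share at most $2d-1$ symbols. Hence the pairs of neighbors in $\Zn$ are exactly the pairs
\[
D(E)\cup\{u\}\in\Z_k \quad\text{and}\quad D(E)\cup\{v\}\in\Z_{k+1},
\qquad\text{where } 0\leq k<t \text{ and } E\in\V_k.
\]
Each such pair lies in consecutive layers, and there is one for every $k<t$ because $\V_k\neq\emptyset$. This is strong adjacency. No set has two neighbors, so no $2d$-set lies in three sets of $\Zn$. This is endpoint count.
\end{proof}

Now apply this construction to the family of Theorem~\ref{theorem:V} with $\ell=2d$, which has $16d$ symbols and $2d(d+1)$ layers. Propositions~\ref{proposition:reduction} and~\ref{proposition:adjacency} give the main result.

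\begin{theorem}\label{theorem:main}
For every $d\geq1$, there is a layer family of dimension $2d+1$ on $n=32d+2$ symbols that has dimension reduction, strong adjacency, and endpoint count, and whose diameter is $2d(d+1)>n^2/512$.\hfill\qedsymbol
\end{theorem}

Adding unused symbols extends the bound $\Omega(n^2)$ to all large $n$. The dimension can also be made exactly a quarter of the number of symbols, as it is in~\cite{BogartKim}. Given a dimension $m\geq11$, take $d=\lfloor(m-1)/10\rfloor$ and adjoin the same $m-2d-1$ new symbols to every set. This changes neither the intervals of activity nor the pairs of neighbors, and it uses $m+30d+1\leq4m$ symbols in all.

Finally, each set of $\Zn$ has only one neighbor, so the simplicial complex formed by these sets is far from normal. For normal complexes, which include the boundaries of simplicial polytopes, the possibility of superlinear diameter remains open; see~\cite{BenedettiMenara} and~\cite{Santos:Progress}.

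\end{document}
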